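# One stability condition and $H^{5/2+}$ regularity for free-boundary compressible Euler and Euler–Poisson flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a priori estimates without loss of derivatives for the three-dimensional non-isentropic Euler–Poisson system with a closed free surface. The only stability assumption is that the normal acceleration of the boundary is positive. The velocity, entropy and surface are measured in $H^s$, for any $s>5/2$. For barotropic liquids we deduce Hadamard well-posedness down to the same threshold. The previous threshold was $s>3$.

## 1. Introduction

### 1.1 The problem

Let $p(\rho,S)$ be smooth on $(0,\infty)\times\mathbb R$ with $p_\rho>0$. We regard $\rho$, $\tau=1/\rho$ and $c^2=p_\rho$ as functions of the pressure $p$ and the entropy $S$. Fix constants $\kappa$ and $\bar p$, and put $D_t=\partial_t+v\cdot\nabla$. In a bounded domain $\Omega_t\subset\mathbb R^3$ transported by $v$, consider
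$$
\begin{gathered}
D_tv=A:=-\tau\nabla p+\kappa\nabla\phi,\qquad D_t\rho+\rho\operatorname{div}v=0,\qquad D_tS=0,\\
\Delta\phi+e^{-\phi}=\rho,\qquad\qquad p=\bar p,\quad \phi=0\quad\text{on }\Gamma_t=\partial\Omega_t .
\end{gathered}\tag{1.1}
$$
The case $\kappa=1$ is the Euler–Poisson system of [LTZ], and $\kappa=0$ is the Euler system. If $N$ is the outer unit normal, then on $\Gamma_t$
$$
A=aN,\qquad a:=-\tau\,\partial_Np+\kappa\,\partial_N\phi .
$$

Fix a smooth bounded domain $\Omega_*$ with boundary $\Gamma_*$ and normal $N_*$. Fix $d_*>0$ such that $(y,z)\mapsto y+zN_*(y)$ embeds $\Gamma_*\times[-4d_*,4d_*]$. We write $\Gamma_t=\{y+\eta(t,y)N_*(y)\}$. The domain $\Omega_*$ is arbitrary, and $\nabla\eta$ need not be small.

Let $\|\cdot\|_\mu$ be the norm of $H^\mu(\Omega_t)$, defined by restriction from $\mathbb R^3$. Let $|\cdot|_\mu$ be the $H^\mu(\Gamma_*)$ norm of a boundary function pulled back to $\Gamma_*$. Set
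$$
\mathcal M_{s,r}=1+|\eta|_s+\|v\|_s+\|S\|_s+\|p\|_r+\|\operatorname{div}v\|_{r-1}.
$$
Call $(s,r)$ **admissible** if $r>3$ and $s\le r\le s+\frac12$. Denote by $B(s,r,K)$ the bounds
$$
|\eta|\le d_*,\qquad K^{-1}\le\rho\le K,\qquad a\ge K^{-1},\qquad \mathcal M_{s,r}\le K .
$$
All constants may depend on $\Omega_*,d_*,\kappa,\bar p$, the pressure law and the exponents.

### 1.2 Known results

Luo, Trivisa and Zeng [LTZ] proved a priori estimates for $\kappa=1$ under **two** sign conditions, $-\partial_Np>0$ and $\partial_N\phi>0$. Their energy controls $v,p,S$ and $\operatorname{div}v$ in $H^4$. For $\kappa=0$, and for constant entropy, they assume only $a>0$ but work in $H^5$. They state that the single condition $a>0$ "does not work" for non-isentropic Euler–Poisson flow.

For $\kappa=0$, local existence is due to Lindblad [Li] and, with variable entropy and a graph boundary, to Trakhinin [Tr]. Estimates without loss of derivatives appear in [CHS, LL, LuZ], among other works.

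The best low-regularity result I know is that of T. Luo and R. Zhang [LZ]. They prove Hadamard well-posedness for barotropic liquids when $s>3$ and $r=s+\frac12$, with a detailed proof for a linear pressure law. They leave open whether one can reach $s>5/2$, the threshold known for incompressible fluids [WZZZ, IPTT].

### 1.3 New results

**Theorem 1 (a priori estimate).** Let $(s,r)$ be admissible with $r\notin\mathbb Z+\frac12$. For every $K_0$ there are $T_0,C>0$ with the following property. Suppose a smooth solution of (1.1) on $[0,T]$ satisfies $B(s,r,K_0)$ and $|\eta|<d_*/2$ at $t=0$. Then it satisfies $B(s,r,C)$ and $a\ge 1/(2K_0)$ for $t\le\min(T,T_0)$. On that interval,
$$\int\|D_ta\|_{L^\infty(\Gamma_t)}^2\,dt\le C.$$

**Theorem 2 (propagation of regularity).** Let $(s',r')$ and $(s,r)$ be admissible, with $s\ge s'$, $r\ge r'$ and $r\notin\mathbb Z+\frac12$. If a smooth solution satisfies $B(s',r',K)$ on $[0,T]$, then
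$$\sup_{[0,T]}\mathcal M_{s,r}\le C\big(K,T,\mathcal M_{s,r}(0)\big).$$

For functions on varying domains, we write $f^n\to f$ in $H^\mu$ if $\|f^n-\tilde f\|_{H^\mu(\Omega^n)}\to0$ for an extension $\tilde f\in H^\mu(\mathbb R^3)$ of $f$. States $U^n=(\eta^n,v^n,p^n)$ *converge* if $\eta^n,v^n,p^n,\operatorname{div}v^n$ converge in $H^s,H^s,H^r,H^{r-1}$ respectively.

**Theorem 3 (well-posedness).** Let $\kappa=0$, let $S$ be constant, and let $\overline{\Omega_*}$ be diffeomorphic to a ball. Let $(s,r)$ be admissible with $r<7/2$. For every $K_0$ there are $T_0,C>0$ with the following property. Let $U_0$ satisfy $B(s,r,K_0)$, $|\eta|<d_*/2$, and the compatibility conditions
$$
p=\bar p,\qquad \operatorname{div}v=0,\qquad \operatorname{div}(\tau\nabla p)+\partial_iv_l\,\partial_lv_i=0\qquad\text{on }\Gamma_0 .
$$

1. There is a solution $U$ on $[0,T_0]$ that satisfies $B(s,r,C)$ and $D_ta\in L^2_tL^\infty$.
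2. It is unique among solutions that satisfy $B(s,r,K)$ for some $K$ and $D_ta\in L^1_tL^\infty$.
3. If such data $U_0^n$ converge to $U_0$ and $t_n\to t$, then $U^n(t_n)\to U(t)$. Thus solutions are strongly continuous in time and depend continuously on the data.

Theorem 1 replaces the two conditions of [LTZ] by the single condition $a>0$. This covers new regimes. For instance, if $\rho\le1$, the maximum principle gives $\partial_N\phi\le0$, so the two conditions never hold together. Theorem 1 also lowers $H^4$ or $H^5$ to every $s>5/2$.

Theorem 3 with $r=s+\frac12$ and $5/2<s<3$ reaches the threshold left open in [LZ]. For $s>3$ one may take $r=s$, within the stated ranges, so the extra acoustic half derivative is not needed there.

As in [LTZ], no existence result is claimed for $\kappa\ne0$ or variable entropy. The topological assumption in Theorem 3 is used only to quote [Li].

### 1.4 Method

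There are two main observations.

* The acceleration need not be a gradient. It suffices that $A$ is normal on $\Gamma_t$ and that $\operatorname{curl}A=-\nabla\tau\times\nabla p$ contains no second derivatives.
* The surface energy requires $D_ta\in L^1_tL^\infty$. Sobolev embedding gives this only for $r>7/2$. Hidden boundary regularity of the Dirichlet wave equation gives it for $r>3$.

Hidden regularity and its multiplier proof go back to Lasiecka, Lions and Triggiani [LLT]. The use of curvature and projected derivatives follows [CL, SZ]. The comparison of two solutions on the intersection of their domains follows [IPTT, LZ]. Frequency weights were used to prove continuous dependence in [KT].

## 2. The main estimate and basic tools

**Proposition 4.** Let $(s,r)$ be admissible with $r\notin\mathbb Z+\frac12$. Let $0<\ell\le\frac14$, $s_0=s-\ell$ and $r_0=r-\ell>3$. If a smooth solution satisfies $B(s_0,r_0,K)$ on $[0,T]$ with $T\le1$, then
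$$\mathcal M_{s,r}(t)\le C(K)\,\mathcal M_{s,r}(0).$$

Until the end of §6.1 we work under these hypotheses. Constants in $\lesssim$ depend on $K$, and $M=\mathcal M_{s,r}(t)$. Since $s_0>5/2$, the functions $\nabla v,\nabla p,\nabla S$ are bounded. The symbol $\mathcal B$ denotes any smooth function of its arguments, and $\mathcal H$ denotes harmonic extension from $\Gamma_t$.

### Flattening

Choose $\chi\in C_c^\infty(-4d_*,4d_*)$ with $\chi(0)=1$ and $|\chi'|\le1/(2d_*)$. Following the regularizing construction of [La], put
$$
\Phi(y,z)=\big(y,\ z+\chi(z)\,e^{\epsilon z^2\Delta_{\Gamma_*}}\eta\big)
$$
in collar coordinates, and $\Phi=\mathrm{id}$ elsewhere. For small $\epsilon=\epsilon(K)$, the $z$-derivative of the last component is at least $1/4$. So $\Phi$ is a diffeomorphism taking $\Omega_*$ to $\Omega_t$, and $\|\Phi-\mathrm{id}\|_{H^{\mu+1/2}}\lesssim|\eta|_\mu$.

Composition with $\Phi^{\pm1}$ is therefore uniformly bounded on $H^\mu$ for $-2\le\mu\le s_0+\frac12$. The trace theorem holds uniformly for $\frac12<\mu\le s_0+\frac12$. The domains are uniformly Lipschitz, so each has an extension operator that is uniformly bounded on every $H^\mu$ [Ry].

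### Products

Write $f\in\mathcal R^\mu$ if
$$
\|f\|_{\mu-\ell}\lesssim1\qquad\text{and}\qquad\|f\|_\mu\lesssim M .
$$
In particular,
$$
f\in\mathcal R^\mu\ \Longrightarrow\ \|f\|_{\mu-1/2}\lesssim1. \tag{2.1}
$$

Suppose $\gamma<\mu+\nu-\frac32$. Bony's paraproduct $T_fg$ maps $H^\mu\times H^\nu$ to $H^\gamma$ if $\gamma\le\nu$, and the remainder does so if $\mu+\nu>0$ [BCD, Ch. 2]. In each term we put the low-frequency factor (either factor, in the remainder) in its lower norm. Since $r-\frac32>\frac32+\ell$, this gives
$$
\mathcal R^\mu\cdot\mathcal R^\nu\subset\mathcal R^\gamma\qquad\text{if}\quad -1\le\gamma\le\min\{\mu,\ \nu,\ \mu+\nu-r+\tfrac32\}. \tag{2.2}
$$
For example, $\mathcal R^{s-1}$ multiplies $\mathcal R^\nu$ into itself for $-1\le\nu\le s-1$.

Moser's inequality gives $\mathcal B(f)\in\mathcal R^\mu$ when $f\in\mathcal R^\mu$ and $\mu\ge s-1$. We also use that, in dimension $d$, $H^\mu$ multiplies $H^\nu$ into itself when $\mu>d/2$ and $|\nu|\le\mu$.

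### Transport

Extend $v$, the source and the data to $\mathbb R^3$ and apply the standard transport estimate [BCD, Ch. 3]. For $0\le\mu\le s_0$ this gives
$$
\|f(t)\|_\mu\lesssim\|f(0)\|_\mu+\int_0^t\|D_tf\|_\mu . \tag{2.3}
$$

### Elliptic estimates

Let $g$ be the metric of $\Gamma_t$ pulled back to $\Gamma_*$. Put $\mathcal D=g^{\alpha\beta}\nabla^*_\alpha\nabla^*_\beta$, where $\nabla^*$ is the connection of $\Gamma_*$.

**Lemma 5.** We have $\phi\in\mathcal R^r$. Moreover, let $f,w$ be smooth and let $V=0$ or $V=e^{-\phi}$. For $\frac34\le\mu\le s_0+\frac12$,
$$
\|f\|_\mu\lesssim\|(\Delta-V)f\|_{\mu-2}+|f|_{\mu-1/2}. \tag{2.4}
$$
If $f|_{\Gamma_t}$ is constant and $\|f\|_{r_0}\lesssim1$, then
$$
\|f\|_r\lesssim\|\Delta f\|_{r-2}+|\eta|_s+1. \tag{2.5}
$$
For $\frac12<\mu\le\frac32$,
$$
\|w\|_\mu\lesssim\|(\operatorname{div}w,\operatorname{curl}w)\|_{\mu-1}+|w\cdot N|_{\mu-1/2}+\|w\|_0. \tag{2.6}
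$$
For $0\le\mu\le s_0-1$,
$$
|f|_{\mu+2}\lesssim|\mathcal Df|_\mu+|f|_0. \tag{2.7}
$$

*Proof.* The constant-coefficient versions are classical. For (2.6) in a half-space, the Dirichlet estimate bounds the normal component. The curl then gives the normal derivatives of the other components, and tangential Riesz transforms give their tangential derivatives.

After pulling back by $\Phi$, the interior coefficients are bounded in $H^{s_0-1/2}$, and the boundary coefficients in $H^{s_0-1}$. Both are uniformly Hölder continuous. Write the Laplacian in divergence form, localize to small balls and freeze the coefficients. The paraproduct bounds give
$$
\|bf\|_{H^\nu}\le C\|b\|_{L^\infty}\|f\|_{H^\nu}+C\|b\|_{H^\gamma}\|f\|_{H^{\nu-\epsilon}}
$$
for $\gamma>d/2$, $-\gamma<\nu\le\gamma$ and small $\epsilon>0$. The first error is absorbed, and the second is interpolated. This proves (2.6) and (2.7).

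Together with the $H^1$ energy estimate, the same argument proves (2.4) for $V=0$ and $\mu\ge1$. For $\mu<1$, subtract an extension of the boundary value and use duality with the exponent $2-\mu<\frac32$.

For (2.5), estimate the freezing error by Moser's product inequality instead. The coefficients have $H^{r-1}$ norm $\lesssim1+|\eta|_s$, and $f$ is uniformly Lipschitz. This bounds $f\circ\Phi$ in $H^r$. The identity $(\nabla f)\circ\Phi=\nabla(f\circ\Phi)(\nabla\Phi)^{-1}$ and Moser's inequality then bound $\|\nabla f\|_{r-1}$.

The maximum principle gives $|\phi|\le\log K$. Iterating (2.4) with $V=0$ gives $\|\phi\|_{r_0}\lesssim1$, and then (2.5) gives $\phi\in\mathcal R^r$. Finally, $V=e^{-\phi}$ is nonnegative and of lower order, so the proof of (2.4) applies to it as well. ∎

We mostly use (2.4) in the following form. If $1\le\mu\le s$, $(\Delta-V)f\in\mathcal R^{\mu-2}$, and $f$ agrees on $\Gamma_t$ with an element of $\mathcal R^\mu$, then $f\in\mathcal R^\mu$. Note also that $A\in\mathcal R^{r-1}$.

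## 3. The acoustic system

Write $r=k+\sigma$ with $k\ge3$ an integer and $|\sigma|<\frac12$. Put $p_i=D_t^ip$, so that $p_i=0$ on $\Gamma_t$ for $i\ge1$. Define
$$
L=-c^2\Delta,\qquad \dot L=[D_t,L],\qquad F_i=p_{i+2}+Lp_i,
$$
$$
Y=(p_1,\nabla p,\nabla\phi)\in\mathcal R^{r-1},\qquad Z=(p,S,\phi,\nabla S,\nabla v,Y)\in\mathcal R^{s-1}.
$$
Differentiating $p_1=-\rho c^2\operatorname{div}v$ and using the Poisson equation gives $F_0=\mathcal B(Z)$. We also have
$$
F_{i+1}=D_tF_i-\dot Lp_i,\qquad [D_t,\Delta]f=-2\partial_iv_l\,\partial_i\partial_lf-\Delta v\cdot\nabla f. \tag{3.1}
$$
The product estimates give
$$
\|\dot Lf\|_{\mu-2}\lesssim\|f\|_\mu\qquad(1\le\mu\le s_0). \tag{3.2}
$$

**Lemma 6.** We have

* $D_t\phi\in\mathcal R^s$, and $p_i\in\mathcal R^{r-i}$ for $0\le i\le k$;
* $F_0\in\mathcal R^{s-1}$ and $F_1\in\mathcal R^{s-2}$;
* $F_i\in\mathcal R^{r-1-i}$ for $2\le i\le k-1$.

*Proof.* Write $f\in\mathcal R^\mu_J$ if $D_t^if\in\mathcal R^{\mu-i}$ for $0\le i\le J$. By the Leibniz rule, (2.2) holds for these classes when $\gamma-J\ge-1$. We prove by induction on $J\le k-1$ that
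$$
Z\in\mathcal R_J^{s-1},\qquad Y\in\mathcal R_J^{r-1}. \tag{3.3}
$$
The case $J=0$ is known. Statement (3.3) has four consequences.

1. $\mathcal B(Z)\in\mathcal R_J^{s-1}$.
2. $\nabla$ maps $\mathcal R_J^\mu$ to $\mathcal R_J^{\mu-1}$ for $J\le\mu\le s$.
3. $[D_t,\Delta]$ and $\dot L$ map $\mathcal R_J^\mu$ to $\mathcal R_J^{\mu-2}$ for $J+1\le\mu\le s$.
4. If $J+1\le\mu\le s$, $f|_{\Gamma_t}=0$ and $F=(\Delta-e^{-\phi})f\in\mathcal R_J^{\mu-2}$, then $f\in\mathcal R_J^\mu$.

The first two follow by induction on the number of time derivatives, using $D_t\mathcal B(Z)=\mathcal B'(Z)D_tZ$ and $[D_t,\partial_i]=-\partial_iv\cdot\nabla$. The third follows from these, (3.1) and (2.2). The fourth follows by the same kind of induction from (2.4) and
$$
(\Delta-e^{-\phi})D_tf=D_tF-[D_t,\Delta]f+(D_te^{-\phi})f\in\mathcal R_{J-1}^{\mu-3}.
$$

Now assume (3.3) for some $J\le k-2$. Then $J+1<s$, and
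$$
(\Delta-e^{-\phi})D_t\phi=c^{-2}p_1-[D_t,\Delta]\phi=\mathcal B(Z)+\mathcal B(Z)\nabla Z\in\mathcal R_J^{s-2}.
$$
Hence $D_t\phi\in\mathcal R_J^s$.

By (1.1) and $p_2=c^2\Delta p+F_0$, each component of $D_tZ$ is a linear combination of $1$, $\nabla Y$, $D_t\phi$ and $\nabla D_t\phi$, with coefficients $\mathcal B(Z)$. Therefore $D_tZ\in\mathcal R_J^{r-2}$, which gives (3.3) for $J+1$.

We conclude that $D_tZ\in\mathcal R_{k-2}^{r-2}$ and that $p_i\in\mathcal R_{k-i}^{r-i}$ for $1\le i\le k$. Since $D_tF_0\in\mathcal R_{k-2}^{r-2}$ and $\dot Lp=\mathcal B(Z)\nabla Z$, we get $F_1\in\mathcal R^{s-2}$. Next, because $r-3\le s-\frac52$, rule (2.2) gives
$$
D_t(\dot Lp)=\mathcal B(Z)\,D_tZ\,\nabla Z+\mathcal B(Z)\nabla D_tZ+\mathcal B(Z)\nabla Z\in\mathcal R_{k-3}^{r-3}.
$$
Also $\dot Lp_i\in\mathcal R_{k-2-i}^{r-2-i}$ for $1\le i\le k-2$. The recursion (3.1) now gives $F_i\in\mathcal R_{k-1-i}^{r-1-i}$ for $2\le i\le k-1$. ∎

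With Dirichlet conditions, $L$ is positive and self-adjoint on $L^2(c^{-2}dx)$. We have, uniformly,
$$
\|L^{\mu/2}f\|_0\approx\|f\|_\mu\qquad\text{for }0\le\mu<\tfrac12,\text{ and for }\tfrac12<\mu<\tfrac52\text{ if }f|_{\Gamma_t}=0. \tag{3.4}
$$
For $\mu\le2$ this follows from (2.4) and the interpolation spaces of the couple $(L^2,H^2\cap H_0^1)$ on $\Omega_*$ [Gr]. For $\mu>2$, apply (2.4) once more.

Set $u=p_{k-1}$ and $q=-L^{-1}p_k$. Then $u=q=Lq=0$ on $\Gamma_t$. Differentiating $Lq=-p_k$ gives
$$
D_tq=u+e,\qquad D_tu=-Lq,\qquad e=-L^{-1}(F_{k-1}+\dot Lq). \tag{3.5}
$$
By Lemma 6, (2.4) and (3.2),
$$
q,e\in\mathcal R^{2+\sigma},\qquad u\in\mathcal R^{1+\sigma}. \tag{3.6}
$$

## 4. The material derivative of $a$

**Lemma 7.** Let $q,u,e,f$ be any smooth functions satisfying $D_tq=u+e$ and $D_tu=c^2\Delta q+f$, with $q=\Delta q=0$ on $\Gamma_t$. Then
$$
\int_0^T|\nabla q|_1^2\,dt\lesssim\Theta^2,\qquad \Theta=\sup_t\big(\|q\|_2+\|u\|_1+\|e\|_2+\|f\|_1\big).
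$$

*Proof.* The normal $N$ is uniformly Hölder continuous in space, and $D_tN$ is bounded. Extend $N$ from the space-time boundary and mollify it. For any fixed $\epsilon_0>0$ this gives a vector field $X$ with
$$|X|\le1,\qquad |\nabla_{t,x}X|\lesssim1,\qquad |X-N|\le\epsilon_0\ \text{ on }\Gamma_t.$$
Let $\pi=I-X\otimes X\ge0$. In this proof, subscripts on $q$ and $u$ denote derivatives. Put
$$
\mathcal I(t)=\int_{\Omega_t}c^{-2}\pi^{il}u_i\,X\cdot\nabla q_l\,dx=O(\Theta^2).
$$
We have $\|[D_t,\nabla^2]q\|_0\lesssim\|q\|_2$, since $\nabla^2v$ is bounded in $L^3$ and $H^1\subset L^6$. Hence
$$
\mathcal I'=\int_{\Omega_t}\pi^{il}\big(\Delta q_i\,X\cdot\nabla q_l+c^{-2}u_i\,X\cdot\nabla u_l\big)dx+O(\Theta^2).
$$
Integrate by parts. The second term yields the boundary integrand $\frac12c^{-2}(X\cdot N)\pi^{il}u_iu_l\ge0$, which we drop. Thus
$$
\mathcal I'\ge\int_{\Gamma_t}\pi^{il}\Big(\partial_Nq_i\,X\cdot\nabla q_l-\tfrac12(X\cdot N)\nabla q_i\cdot\nabla q_l\Big)-C\Theta^2 .
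$$

Use an orthonormal frame whose third vector is $N$. Up to an error $O(\epsilon_0|\nabla^2q|^2)$, the integrand equals
$$
\tfrac12\sum_{i\le2}q_{i3}^2-\tfrac12\sum_{i,l\le2}q_{il}^2 .
$$
Let $\theta$ be the second fundamental form. The condition $q=0$ gives $|q_{il}|\le|\theta||\nabla q|$ for $i,l\le2$. The condition $\Delta q=0$ gives $q_{33}=-q_{11}-q_{22}$. For small $\epsilon_0$, the integrand is therefore at least
$$\tfrac18|\nabla^2q|^2-C|\theta|^2|\nabla q|^2.$$
Since $H^{1/2}(\Gamma_*)\subset L^4$, we have $\int_{\Gamma_t}|\theta|^2|\nabla q|^2\lesssim\|q\|_2^2$. Integration in time finishes the proof. ∎

**Proposition 8.** There is $\epsilon>0$ such that $b(t):=1+|D_ta|_{1+\epsilon}$ satisfies $\int_0^Tb^2\,dt\lesssim1$.

*Proof.* The claim involves only $B(s_0,r_0,K)$. We may therefore lower $(s,r)$ to $(\frac52+\sigma,3+\sigma)$, where $0<\sigma<\min(\frac12,r_0-3)$, and take a smaller $\ell$. Then $k=3$ and $M\lesssim1$.

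Since $A=aN$ and $D_tN\perp N$,
$$
D_ta=N\cdot D_tA=N\cdot\big(-\tau\nabla p_1+\kappa\nabla D_t\phi+\mathcal B(Z)\big).
$$
Moreover $p_1=q+L^{-1}F_1$. By Lemma 6, the functions $\nabla L^{-1}F_1$, $\nabla D_t\phi$ and $\mathcal B(Z)$ are bounded in $H^{3/2+\sigma}(\Omega_t)$. Their traces are bounded in the algebra $H^{1+\sigma}(\Gamma_*)$. It thus suffices to bound $\nabla q$ in $L^2_tH^{1+\sigma/4}(\Gamma_*)$.

For $0<\varepsilon\le1$, let $G_\varepsilon=(1+\varepsilon^2L)^{-1}$ and $\Pi_\varepsilon=1-G_\varepsilon=\varepsilon^2LG_\varepsilon$. The spectral theorem gives
$$
\|L^\beta G_\varepsilon\|\le\varepsilon^{-2\beta},\qquad \|\Pi_\varepsilon L^{-\beta}\|\le\varepsilon^{2\beta}\qquad(0\le\beta\le1).
$$
Since $D_t$ preserves the Dirichlet condition,
$$C_\varepsilon:=[D_t,\Pi_\varepsilon]=\varepsilon^2G_\varepsilon\dot LG_\varepsilon.$$

By (3.5), the pair $(\Pi_\varepsilon q,\Pi_\varepsilon u)$ solves the system of Lemma 7 with sources $\Pi_\varepsilon e+C_\varepsilon q$ and $C_\varepsilon u$. Both $\Pi_\varepsilon q$ and $L\Pi_\varepsilon q=\Pi_\varepsilon Lq$ vanish on $\Gamma_t$. By (3.2), (3.4) and (3.6),
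$$
\begin{aligned}
&\|\Pi_\varepsilon q\|_2+\|\Pi_\varepsilon u\|_1+\|\Pi_\varepsilon e\|_2\lesssim\varepsilon^\sigma,\\
&\|C_\varepsilon q\|_2\lesssim\|\Pi_\varepsilon\dot LG_\varepsilon q\|_0\lesssim\varepsilon^\sigma\|G_\varepsilon q\|_{2+\sigma}\lesssim\varepsilon^\sigma,\\
&\|C_\varepsilon u\|_1\lesssim\varepsilon\|\dot LG_\varepsilon u\|_0\lesssim\varepsilon\|G_\varepsilon u\|_2\lesssim\varepsilon^\sigma .
\end{aligned}
$$
Lemma 7 therefore gives
$$\|\nabla\Pi_\varepsilon q\|_{L^2_tH^1(\Gamma_*)}\lesssim\varepsilon^\sigma.$$
The ordinary trace theorem and (2.4) give
$$
|\nabla G_\varepsilon q|_{3/2}\lesssim\|G_\varepsilon q\|_3\lesssim\|G_\varepsilon Lq\|_1\lesssim\varepsilon^{\sigma-1}.
$$

Now write $q=G_1q+\sum_{i\ge0}q^{(i)}$, where
$$q^{(i)}=(G_{2^{-i-1}}-G_{2^{-i}})q=(\Pi_{2^{-i}}-\Pi_{2^{-i-1}})q.$$
On the boundary, $\nabla q^{(i)}$ is $O(2^{-i\sigma})$ in $L^2_tH^1$ and $O(2^{i(1-\sigma)})$ in $L^2_tH^{3/2}$. Interpolating with parameter $\sigma/2$, it is $O(2^{-i\sigma/2})$ in $L^2_tH^{1+\sigma/4}$. These bounds are summable. ∎

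## 5. Energy estimates

### 5.1 Fractional energies

We use two positive self-adjoint operators. One is $L$. The other is
$$
\mathcal L=a(\mathcal N+1)\quad\text{on }L^2(\Gamma_t)\text{ with weight }a^{-1},\qquad \mathcal N=\partial_N\mathcal H .
$$
Let $\Lambda$ be either operator, and let $[f]_\beta$ be the weighted $L^2$ norm of $\Lambda^\beta f$. We identify different times by the flow of $v$, so that $D_t$ becomes $\partial_t$. Call $\beta$ **stable** if $D(\Lambda^\beta)$ is independent of $t$ and, for each fixed $f$ in it,
$$
[f]_{\beta,t}\le\exp\Big(C\Big|\int_{t'}^tb\,\Big|\Big)\,[f]_{\beta,t'} .
$$

**Lemma 9.**

(a) If $0$ and $\beta$ are stable, so is every exponent between them.

(b) Suppose $\beta$ is stable and $D(\Lambda^\beta)$ contains all smooth functions. If $\big[[D_t,\Lambda]f\big]_\beta\lesssim b\,[f]_{\beta+1}$ for smooth $f\in D(\Lambda)$, then $\beta+1$ is stable.

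(c) Suppose $\alpha$ and $\alpha+\frac12$ are stable. Let $q\in D(\Lambda^{\alpha+1})$ and $u\in D(\Lambda^{\alpha+1/2})$ be smooth, with $D_tq=u+e$ and $D_tu=-\Lambda q+f$. Then $E=[q]_{\alpha+1/2}+[u]_\alpha$ satisfies
$$
E(t)\lesssim E(0)+\int_0^t\big([e]_{\alpha+1/2}+[f]_\alpha\big).
$$

*Proof.* Part (a) is the Heinz–Kato inequality, that is, exact complex interpolation applied to the identity map.

Let $\beta$ be stable and let $f(t)$ be a $C^1$ curve in $D(\Lambda^\beta)$. Varying the norm and the function separately gives, for a.e. $t$,
$$
\Big|\frac d{dt}[f]_\beta^2-2(\Lambda^\beta f,\Lambda^\beta D_tf)\Big|\lesssim b\,[f]_\beta^2 .
$$
For (b), apply this to $\Lambda f$ with $D_tf=0$, and use the density of smooth functions. For (c), apply it to $q$ and to $u$. The terms $(\Lambda^{\alpha+1/2}q,\Lambda^{\alpha+1/2}u)$ and $-(\Lambda^\alpha u,\Lambda^{\alpha+1}q)$ cancel. Gronwall's lemma and Proposition 8 conclude the proof. ∎

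### 5.2 The acoustic energy

For $L$, the exponent $0$ is stable because $D_tc$ and $\operatorname{div}v$ are bounded. By (3.2), (3.4) and Lemma 9, all exponents in $[0,1]$ are stable. If $\sigma>0$, part (b) with $\beta=\sigma/2$ shows that $1+\sigma/2$ is stable too.

Apply part (c) to (3.5) with $\alpha=(1+\sigma)/2$, and use (3.6). The energy
$$E_{ac}=\|p_k\|_\sigma+\|p_{k-1}\|_{1+\sigma}\approx\|q\|_{2+\sigma}+\|u\|_{1+\sigma}$$
then satisfies
$$
E_{ac}(t)\lesssim M(0)+\int_0^tM. \tag{5.1}
$$

### 5.3 The surface system

Let $j\ge2$ be the integer with $m:=s-j\in(\frac12,\frac32]$. In $\Omega_t$ define
$$
n=\mathcal HN,\qquad\zeta=I-n\otimes n,\qquad\bar\partial_i=\zeta_{il}\partial_l,\qquad H=\bar\partial_in_i,\qquad a=A\cdot n .
$$
On $\Gamma_t$ the operators $\bar\partial_i$ are tangential, $H$ is the mean curvature, and $D_tn_i=-n_l\bar\partial_iv_l$.

By (2.4), $n\in\mathcal R^{s-1/2}$. Hence $\Delta D_tn=-[D_t,\Delta]n\in\mathcal R^{s-5/2}$. Applying (2.4) and (2.2) again,
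$$
n,\zeta\in\mathcal R^{s-1/2},\qquad D_tn\in\mathcal R^{s-1},\qquad H\in\mathcal R^{s-3/2},\qquad a\in\mathcal R^{r-1}.
$$
Rule (2.2) now gives two mapping properties.

* $\bar\partial$, $[D_t,\partial]$ and $[D_t,\bar\partial]$ map $\mathcal R^\mu$ to $\mathcal R^{\mu-1}$ for $0\le\mu\le s$.
* Multiplication by $\nabla\zeta$ maps $\mathcal R^\mu$ to $\mathcal R^{\mu+s-r}\subset\mathcal R^{\mu-1/2}$ for $0\le\mu\le r-\frac32$.

Let $\bar\partial^I$ be any product of $j-2$ operators $\bar\partial_i$. It is the identity when $s\le7/2$. Put
$$
W=\bar\partial_l\partial_lv,\qquad Q=\bar\partial^I\bar\partial_l\partial_l,\qquad H_I=\bar\partial^IH\in\mathcal R^{m+1/2},\qquad P_I=\bar\partial^I\bar\partial_lA_l .
$$
The mapping properties give
$$
Q,\ [D_t,Q]:\mathcal R^s\to\mathcal R^m,\qquad[\partial,Q]:\mathcal R^s\to\mathcal R^{m-1/2}. \tag{5.2}
$$
Write $f\equiv_\mu f'$ if $f-f'$ agrees on $\Gamma_t$ with an element of $\mathcal R^\mu$.

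**Lemma 10.** We have
$$
D_tQv-\nabla P_I\in\mathcal R^m,\qquad P_I\equiv_{m+1}aH_I,\qquad D_tH_I\equiv_{m+1/2}-n\cdot Qv .
$$

*Proof. First relation.* By (5.2), $D_tQv-QA\in\mathcal R^m$. Next,
$$
QA_i-\partial_iP_I=\bar\partial^I\bar\partial_l(\partial_lA_i-\partial_iA_l)+[\bar\partial^I\bar\partial_l,\partial_i]A_l .
$$
The first term lies in $\mathcal R^m$, because $\operatorname{curl}A=-\nabla\tau\times\nabla p\in\mathcal R^{s-1}$. Each term of the commutator applies $j-1$ first-order operators to $A\in\mathcal R^{r-1}$, one of which has coefficient $\nabla\zeta$. It therefore lies in $\mathcal R^{(r-j)+(s-r)}=\mathcal R^m$.

*Second relation.* On $\Gamma_t$ we have $\bar\partial_lA_l=\bar\partial_l(aN_l)=aH$. Apply $\bar\partial^I$. A term with $i\ge1$ derivatives on $a$ lies in
$$\mathcal R^{r-1-i}\cdot\mathcal R^{m+1/2+i}\subset\mathcal R^{m+1}.$$

*Third relation.* On $\Gamma_t$ we have $\zeta^2=\zeta$, and so
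$$
D_tH=-\bar\partial_i(n_l\bar\partial_iv_l)+[D_t,\bar\partial_i]n_i\equiv_{s-3/2}-n\cdot W .
$$
Apply $\bar\partial^I$. The commutator $[D_t,\bar\partial^I]H$ lies in $\mathcal R^{m+1/2}$. A term with $i\ge1$ derivatives on $n$ lies in
$$\mathcal R^{s-1/2-i}\cdot\mathcal R^{m+i}\subset\mathcal R^{m+1/2}.\qquad∎$$

We now remove the acoustic part of these variables. Define $\psi$ and $\Psi$ by
$$
\Delta\psi=\operatorname{div}Qv,\qquad\Delta\Psi=-Q\log\rho,\qquad\psi=\Psi=0\ \text{ on }\Gamma_t .
$$
Then $\psi\in\mathcal R^{m+1}$ and $\Psi\in\mathcal R^{m+2}$; note that $m+2\le s$. Set
$$
w=Qv-\nabla\psi,\qquad\omega_I=n\cdot w\in\mathcal R^m,\qquad\xi_I=H_I+n\cdot\nabla\Psi\in\mathcal R^{m+1/2}.
$$

**Lemma 11.** We have $D_t\xi_I\equiv_{m+1/2}-\omega_I$ and $D_t\omega_I\equiv_m\mathcal L\xi_I$.

*Proof.* Since $D_t\log\rho=-\operatorname{div}v$, (5.2) gives
$$
\Delta(D_t\Psi-\psi)=[Q,\operatorname{div}]v-[D_t,Q]\log\rho-[D_t,\Delta]\Psi\in\mathcal R^{m-1/2}.
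$$
So $D_t\Psi-\psi\in\mathcal R^{m+3/2}$, and hence $D_t(n\cdot\nabla\Psi)-n\cdot\nabla\psi\in\mathcal R^{m+1/2}$. Adding the third relation of Lemma 10 proves the first claim.

For the second claim, put $P=P_I-D_t\psi$. By Lemma 10, $D_tw=\nabla P+f$ with $f\in\mathcal R^m$. Since $\operatorname{div}w=0$ and $D_t\psi=0$ on $\Gamma_t$,
$$
\Delta P=\partial_iv_l\,\partial_lw_i-\operatorname{div}f\in\mathcal R^{m-1},\qquad P\equiv_{m+1}aH_I .
$$
We have $\mathcal HH_I\in\mathcal R^{m+1/2}$, so (2.2) gives
$$
\Delta(a\,\mathcal HH_I)=2\nabla a\cdot\nabla\mathcal HH_I+(\Delta a)\,\mathcal HH_I\in\mathcal R^{m-1},\qquad(\nabla a)\,\mathcal HH_I\in\mathcal R^m .
$$
Thus $P-a\,\mathcal HH_I\in\mathcal R^{m+1}$ by (2.4), and
$$
D_t\omega_I\equiv_m n\cdot\nabla P\equiv_m a\,\mathcal NH_I .
$$
Finally, $n\cdot\nabla\Psi\in\mathcal R^{m+1}$ and $a\xi_I\in\mathcal R^m$, so $a\,\mathcal NH_I\equiv_m\mathcal L\xi_I$. ∎

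### 5.4 The surface energy

For $\Lambda=\mathcal L$, the bounds on $a$ give $[f]_0\approx|f|_0$. Moreover,
$$
[f]_{1/2}^2=\int_{\Omega_t}|\nabla\mathcal Hf|^2+\int_{\Gamma_t}f^2\approx|f|_{1/2}^2,\qquad[f]_{3/2}\approx|(\mathcal N+1)f|_{1/2}\approx|f|_{3/2}.
$$
The last equivalence uses (2.4), and (2.6) with $\mu=1$ applied to $\nabla\mathcal Hf$. By interpolation,
$$
[f]_\beta\approx|f|_\beta\qquad(0\le\beta\le\tfrac32). \tag{5.3}
$$

The exponent $0$ is stable because $\|D_ta\|_{L^\infty}\lesssim b$. The exponent $\frac12$ is stable by Dirichlet's principle, since the flow from time $t'$ to time $t$ distorts lengths by at most $e^{C|t-t'|}$.

Next let $D_tf=0$ on $\Gamma_t$ and put $F=\mathcal Hf$. Then $D_tF$ vanishes on $\Gamma_t$ and $\Delta D_tF=-[D_t,\Delta]F$. Hence $\|D_tF\|_2\lesssim|f|_{3/2}$, and so $\|D_t(n\cdot\nabla F)\|_1\lesssim|f|_{3/2}$. Since $H^{1+\epsilon}(\Gamma_*)$ multiplies $H^{1/2}$, we obtain
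$$
|[D_t,\mathcal L]f|_{1/2}\lesssim b\,|f|_{3/2}.
$$
By Lemma 9, every exponent in $[0,\frac32]$ is stable.

Apply Lemma 9(c) to $(\xi_I,-\omega_I)$ with $\alpha=m-\frac12$. By Lemma 11, the trace theorem and (5.3), the sources are $O(M)$. Therefore $E_I=|\xi_I|_m+|\omega_I|_{m-1/2}$ satisfies
$$
E_I(t)\lesssim M(0)+\int_0^tM. \tag{5.4}
$$

## 6. Proof of the a priori estimates

### 6.1 Proof of Proposition 4

The function $\Xi=(S,\nabla S,\operatorname{curl}v)$ satisfies $D_t\Xi=\mathcal B(Z)\in\mathcal R^{s-1}$. By (2.3), (5.1) and (5.4), the total energy
$$
E=1+\|\Xi\|_{s-1}+E_{ac}+\sum_IE_I
$$
satisfies $E(t)\lesssim M(0)+\int_0^tM$. By Gronwall's lemma, it remains to prove $M\lesssim E$.

Clearly $\|S\|_s\lesssim E$. Let $X=y+\eta N_*$ parametrize $\Gamma_t$. Coordinate derivatives are given by $\partial_\alpha=\partial_\alpha X^i\,\bar\partial_i$, so
$$
|f|_{\mu+1}\lesssim|\bar\partial f|_\mu+|f|_0\qquad(0\le\mu\le s_0-1). \tag{6.1}
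$$

*The surface.* By (2.1), $|n\cdot\nabla\Psi|_m\lesssim1$. Hence $|H_I|_m\lesssim E$ for every $I$, and (6.1) gives $|H|_{s-2}\lesssim E$. The identity $H=-N\cdot\mathcal DX$ reads
$$
\mathcal D\eta=-\frac H{N\cdot N_*}+\mathcal B(y,\eta,\nabla\eta).
$$
Since $N\cdot N_*\gtrsim1$, (2.7) gives $|\eta|_s\lesssim E$.

*The pressure.* By Lemma 6 and (2.1), $\|F_i\|_{r-i-2}\lesssim1$ for $0\le i\le k-2$. Starting from $E_{ac}$, use $Lp_i=F_i-p_{i+2}$ for $i=k-2,\dots,0$. Apply (2.4) when $i\ge1$ and (2.5) when $i=0$. This gives $\|p_i\|_{r-i}\lesssim E$. In particular,
$$\|p\|_r+\|\operatorname{div}v\|_{r-1}\lesssim E.$$

*The velocity.* The operator $Q:H^{s-1}\to H^{m-1}$ has norm $\lesssim1$, because $\zeta$ is bounded in $H^{s_0-1/2}$. By (5.2) and (2.1),
$$
\|(\operatorname{div}Qv,\operatorname{curl}Qv)\|_{m-1}\lesssim\|(\operatorname{div}v,\operatorname{curl}v)\|_{s-1}+1\lesssim E .
$$
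So $\|\nabla\psi\|_m\lesssim E$ by (2.4), and $\|w\|_m\lesssim E$ by (2.6). Since $\bar\partial^IW=w+\nabla\psi$, the trace theorem and (6.1) give $|W|_{s-5/2}\lesssim E$.

By the chain rule,
$$\mathcal D(v\circ X)=W+(\mathcal DX)\cdot\nabla v.$$
The last term is bounded in $H^{s_0-2}(\Gamma_*)\subset H^{s-5/2}(\Gamma_*)$. Thus $|v|_{s-1/2}\lesssim E$ by (2.7). Finally, $\Delta v=\nabla\operatorname{div}v-\operatorname{curl}\operatorname{curl}v$, so (2.4) gives $\|v\|_s\lesssim E$. ∎

### 6.2 Proof of Theorem 1

Fix $\ell$ as in Proposition 4 and put $K=4K_0$. Let $[0,T']$ be the largest initial subinterval of $[0,\min(T,1)]$ on which $B(s_0,r_0,K)$ holds. On it, Propositions 4 and 8 give
$$
\mathcal M_{s,r}\le C,\qquad\int\|D_ta\|_{L^\infty}^2\,dt\le C,\qquad a\ge K_0^{-1}-Ct^{1/2}.
$$
Also $|\partial_t\eta|+|D_t\rho|\le C$.

Let $f$ be one of $v,S,p,\operatorname{div}v$, and let $\mu$ be its exponent in $\mathcal M_{s,r}$. Let $\tilde f$ be the extension of $f(0)$ of least $H^\mu(\mathbb R^3)$ norm. Since $\|D_t(f-\tilde f)\|_0\le C$, we have $\|f(t)-\tilde f\|_0\le Ct$. Interpolation gives
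$$
\|f(t)\|_{\mu-\ell}\le\|f(0)\|_\mu+Ct^{\ell/\mu}.
$$
The same holds for $\eta$.

Choose $T_0\le1$ small, depending only on $K_0$. Then $B(s_0,r_0,2K_0)$ and $|\eta|\le\frac34d_*$ hold for $t\le\min(T',T_0)$. These bounds are strictly stronger than those defining $T'$. By continuity, $T'\ge\min(T,T_0)$. ∎

### 6.3 Proof of Theorem 2

Fix $\ell\le\frac14$ with $r'-\ell>3$. Admissible pairs form a convex set. Choose finitely many points $(s_i,r_i)$ along the segment from $(s',r')$ to $(s,r)$, with increments at most $\ell$ in each coordinate. Arrange that $r_i\notin\mathbb Z+\frac12$, except possibly at the first point.

Then $\mathcal M_{s_i-\ell,r_i-\ell}\le\mathcal M_{s_{i-1},r_{i-1}}$. Apply Proposition 4 to each pair in turn, on successive time intervals of length at most one. ∎

## 7. Proof of Theorem 3

### 7.1 High-frequency tails

Choose $\ell,\delta>0$ with $\ell+\delta\le\frac14$, $r-\ell>3$ and $r+\delta<\frac72$. For $\lambda\ge1$ define
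$$
\|f\|_{\mu;\lambda}^2=\inf_{f=f_0+f_1}\big(\lambda^2\|f_0\|_\mu^2+\|f_1\|_{\mu+\delta}^2\big),
$$
and likewise on $\Gamma_*$. On $\mathbb R^3$ this is equivalent to the norm with Fourier weight $\langle\xi\rangle^\mu\min(\lambda,\langle\xi\rangle^\delta)$. Let $\mathcal M^\lambda$ be $\mathcal M_{s,r}$ formed with these norms.

**Lemma 12.** Under the hypotheses of Proposition 4, $\mathcal M^\lambda(t)\le C(K)\,\mathcal M^\lambda(0)$, uniformly in $\lambda$. Estimate (2.4) for $\mu\le s$, and estimate (2.5), also hold uniformly in these norms.

*Proof.* The proof of Proposition 4 uses *low* norms, bounded in terms of $K$, and *top* norms, compared with $M$ or $E$. It applies to both $(s,r)$ and $(s+\delta,r+\delta)$, with the same $s_0,r_0$ and with $k=3$, $j=2$.

Keep the low norms and Proposition 8. Replace each top norm by its $\lambda$-version, including in the definition of $\mathcal R^\mu$. Top norms enter only through the tools of §2, the bound (3.2), the equivalences (3.4) and (5.3), and Lemma 9(c). We check these.

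*Lower-order terms.* We have $\|f\|_\mu\lesssim\|f\|_{\mu;\lambda}\le\|f\|_{\mu+\delta}$. So (2.1) persists. So does every bound of a lower-order term by a constant, because that bound holds for the pair $(s+\delta,r+\delta)$.

*Linear maps.* A linear map that is bounded $H^\mu\to H^\nu$ and $H^{\mu+\delta}\to H^{\nu+\delta}$ is uniformly bounded in the $\lambda$-norms: apply it to $f_0$ and $f_1$. This covers derivatives, traces, extensions, the map $\eta\mapsto\Phi-\mathrm{id}$, and composition with $\Phi$. It also covers multiplication by functions bounded in low norms, (3.2), and the solution operators behind (2.3) and (2.4).

*Products and compositions.* Each paraproduct or remainder term is linear in the factor that carries the top norm. For compositions, use Meyer's formula $\mathcal B(f)-\mathcal B(0)=\sum_im_i\Delta_if$, where $\Delta_i$ are the dyadic blocks. The linear operator $\sum_im_i\Delta_i$ is bounded on every $H^\mu$ with $\mu>0$, with norm controlled by $\|f\|_{L^\infty}$ [BCD, Ch. 2]. So (2.2) and Moser's inequalities persist. The freezing proofs of (2.5)–(2.7) use only these bounds and constant-coefficient linear operators, so they persist too.

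*Energies.* Let $\delta'=\delta/2$ for $L$ and $\delta'=\delta$ for $\mathcal L$. By the spectral theorem,
$$
\inf_{f=f_0+f_1}\big(\lambda^2[f_0]_\beta^2+[f_1]_{\beta+\delta'}^2\big)=[\varpi(\Lambda)f]_\beta^2,\qquad\varpi(x)=\frac{\lambda x^{\delta'}}{(\lambda^2+x^{2\delta'})^{1/2}} .
$$
The left side shows that this norm is stable when $\beta$ and $\beta+\delta'$ are. It also shows, by (3.4) and (5.3), that the norm is equivalent to the corresponding Sobolev $\lambda$-norm. For $L$, one applies $1-\mathcal H$ to a splitting to restore zero boundary values. Since $\varpi(\Lambda)$ commutes with $\Lambda$, the cancellation in Lemma 9(c) is unchanged. ∎

We also need a convergence criterion. Let $\eta^n\to\eta$ uniformly, with $\eta^n$ bounded in $H^s$, and let $\mu>0$. Then $f^n\to f$ in $H^\mu$ if and only if
$$
\|f^n-\tilde f\|_{L^2(\Omega^n)}\to0\qquad\text{and}\qquad\sup_n\|f^n\|_{\mu;\lambda}=o(\lambda)\quad(\lambda\to\infty). \tag{7.1}
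$$
Indeed, each fixed $H^\mu$ function has $\lambda$-norm $o(\lambda)$, and
$$
\lambda^{-1}\|f\|_{\mu;\lambda}\le\|f\|_\mu\lesssim\lambda^{-1}\|f\|_{\mu;\lambda}+C_\lambda\|f\|_0 .
$$
Apply these inequalities to $f^n-\tilde f$. The criterion shows that convergence does not depend on the choice of $\tilde f$. The same criterion holds on $\Gamma_*$.

From now on we use the enthalpy $h=\int_{\bar p}^p\tau\,dp$. The equations become
$$
D_tv+\nabla h=0,\qquad D_th+c^2\operatorname{div}v=0,\qquad h|_{\Gamma_t}=0 .
$$
By Moser's inequality and (7.1), convergence of $p$ and of $h$ in $H^r$ are equivalent.

### 7.2 Uniqueness and $L^2$ stability

Take two solutions in the uniqueness class. They are $C^1$, and $\nabla h_1,\nabla h_2$ are bounded in $C^{1/2}$. Put
$$V=v_1-v_2,\qquad \mathsf h=h_1-h_2,\qquad \xi=\eta_1-\eta_2.$$
The domain $\tilde\Omega=\Omega^1\cap\Omega^2$ is uniformly Lipschitz. Denote its boundary by $\tilde\Gamma$ and its normal by $\tilde N$.

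Let $\mathcal J(y,z)$ be the volume density in collar coordinates, and set $\mathfrak a_i=a_i\,(N_i\cdot N_*)\,\mathcal J(\cdot,\eta_i)$. Define
$$
\mathsf e=\tfrac12\big(|V|^2+c_1^{-2}\mathsf h^2\big),\qquad\mathsf D=\int_{\tilde\Omega}\mathsf e+\tfrac12\int_{\Gamma_*}\big(\mathfrak a_1\xi_+^2+\mathfrak a_2\xi_-^2\big).
$$

*Interior part.* Subtracting the equations gives
$$\partial_t\mathsf e+\operatorname{div}(\mathsf ev_1+\mathsf hV)=O(\mathsf e).$$
Almost everywhere, $\tilde\Gamma$ moves with normal velocity $v_1\cdot\tilde N$ or $v_2\cdot\tilde N$. On $\tilde\Gamma$ we have $|\mathsf h|\lesssim|\xi|$. Hence
$$
\frac d{dt}\int_{\tilde\Omega}\mathsf e=-\int_{\tilde\Gamma}\mathsf h\,V\cdot\tilde N+O\Big(\mathsf D+\int_{\tilde\Gamma}|V|^3\Big). \tag{7.2}
$$

*Boundary part.* Over $\{\xi>0\}$ the surface $\tilde\Gamma$ coincides with $\Gamma^2$. Let $u_1$ be the $y$-component of $v_1|_{\Gamma^1}$ in collar coordinates. Subtracting the two kinematic conditions, and expanding $h_1$ by Taylor's formula, gives
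$$
(\partial_t+u_1\cdot\nabla_y)\xi=\frac{V\cdot N_2}{N_2\cdot N_*}+O(\xi),\qquad\mathsf h=a_1(N_1\cdot N_*)\,\xi+O(\xi^{3/2}).
$$
Here $V$ and $\mathsf h$ are evaluated on $\Gamma^2$.

The area element of $\Gamma^2$ is $\mathcal J(\cdot,\eta_2)/(N_2\cdot N_*)$ times that of $\Gamma_*$. Along the flow of the Lipschitz field $u_1$, the derivative of $\mathfrak a_1$ is $O(\tilde b)$, where
$$\tilde b=1+\sum_{i=1,2}\|D_t^{(i)}a_i\|_{L^\infty}\in L^1_t.$$
Therefore
$$
\frac d{dt}\,\frac12\int_{\Gamma_*}\mathfrak a_1\xi_+^2=\int_{\tilde\Gamma\cap\{\xi>0\}}\mathsf h\,V\cdot\tilde N+O\Big(\tilde b\,\mathsf D+\int_{\tilde\Gamma}|\xi|^{3/2}|V|\Big).
$$
The set $\{\xi<0\}$ is symmetric, and $\mathsf h=0$ on the boundary over $\{\xi=0\}$. So the flux term in (7.2) cancels.

For the errors, Young's inequality gives $|\xi|^{3/2}|V|\lesssim\xi^2+|V|^3$. The $W^{1,1}$ trace theorem gives
$$\int_{\tilde\Gamma}|V|^3\lesssim\|V\|_{W^{1,\infty}}\int_{\tilde\Omega}|V|^2\lesssim\mathsf D.$$
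Thus $\mathsf D'\lesssim\tilde b\,\mathsf D$, and
$$
\mathsf D(t)\lesssim\mathsf D(0). \tag{7.3}
$$
This proves uniqueness.

### 7.3 Smooth compatible data are dense

Let $U_0=(\eta,v,h)$ be as in Theorem 3. The functions
$$f_1=\operatorname{div}v\in H^{r-1},\qquad f_2=\Delta h+\partial_iv_l\,\partial_lv_i\in H^{r-2}$$
vanish on $\Gamma_0$. Choose smooth $\eta^n\to\eta$ in $H^s$. Extend $v,f_1,f_2$ to $\mathbb R^3$ and mollify, obtaining $\tilde v^n,\tilde f_1^n,\tilde f_2^n$.

*The first three conditions.* On $\Omega^n$ put $f_i^n=(1-\mathcal H)\tilde f_i^n$. The traces of $\tilde f_i^n$ on $\Gamma^n$ tend to zero in $L^2$ and are bounded in $H^{r-5/2}$. So they tend to zero in $H^{1/2}$. By (2.4), Lemma 12 and (7.1), $f_i^n\to f_i$ in $H^{r-i}$.

The function $f_1^n-\operatorname{div}\tilde v^n$ tends to zero in $H^{s-1}(\Omega^n)$. Choose smooth extensions of it, supported in a fixed ball, that tend to zero in $H^{s-1}(\mathbb R^3)$. Let $\psi^n$ be their Newtonian potentials, and put $v^n=\tilde v^n+\nabla\psi^n$. Then $v^n\to v$ in $H^s$ and $\operatorname{div}v^n=f_1^n$.

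Define $h^n$ by
$$\Delta h^n=f_2^n-\partial_iv_l^n\,\partial_lv_i^n,\qquad h^n|_{\Gamma^n}=0.$$
The $H^1$ energy estimate on $\Omega_*$ gives convergence to $h$ in $L^2$. The $\lambda$-version of (2.5) and (7.1) then give $h^n\to h$ in $H^r$. These smooth data satisfy $D_t^ih=0$ on $\Gamma^n$ for $i\le2$, with time derivatives computed from the equations.

*The higher conditions.* By induction, $D_t^ih$ equals

* $c^i\Delta^{i/2}h$ for even $i$,
* $-c^{i+1}\Delta^{(i-1)/2}\operatorname{div}v$ for odd $i$,

plus a function of derivatives of $(v,h)$ of order less than $i$.

Fix $n$. Let $z$ be the signed distance to $\Gamma^n$, and let $\chi_0$ be a cutoff equal to $1$ near $0$. For $i=3,4,\dots$ in turn, add $\chi_0(z/\epsilon_i)z^i\gamma_i$ to $h^n$ if $i$ is even, and add it times the normal to $v^n$ if $i$ is odd. A unique smooth function $\gamma_i$ on $\Gamma^n$ makes the $i$-th condition hold, and the earlier conditions are unaffected.

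The correction is $O(\epsilon_i^{\,i+1/2-\mu})$ in $H^\mu$. Since $r<7/2$, we can choose $\epsilon_i$ so that its $H^{\max(r,i)}$ norm is at most $2^{-i}/n$. The series of corrections then converges in $C^\infty$. We obtain smooth data $U_0^n\to U_0$ that are compatible to all orders.

### 7.4 Existence and continuity

We use the following theorem of Lindblad [Li, Theorems 1.1 and 2.1].

> For a smooth strictly increasing pressure law and positive boundary density, let smooth data be given on a smooth domain diffeomorphic to a ball. If the data are compatible to all orders and $-\partial_Np>0$, then a smooth solution exists for a positive time.

For large $n$, the data $U_0^n$ satisfy the hypotheses of Theorem 1 with $2K_0$ in place of $K_0$. Let $T_0$ be the corresponding time.

Suppose the smooth solution with datum $U_0^n$ had a maximal time $T^*\le T_0$. By Theorems 1 and 2, all its Sobolev norms would stay bounded. It would extend smoothly to $T^*$, with $a>0$ and all compatibility conditions. Lindblad's theorem would then continue it, and the two pieces would join smoothly because the equations determine all time derivatives. This is a contradiction. So $U^n$ exists on $[0,T_0]$, with uniform bounds.

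After pulling back by $\Phi$, the Arzelà–Ascoli theorem gives a subsequence converging in $C_tC^1_x$ to a solution $U$. The Sobolev bounds pass to the limit by weak compactness.

Along boundary particle paths we have $|a^n(t)-a^n(t')|\le C|\int_{t'}^tb^n|$, where $b^n$ is bounded in $L^2$. The paths and $a^n$ converge uniformly. Taking a weak limit of $b^n$ shows that $D_ta\in L^2_tL^\infty$, with a uniform bound. This proves existence.

Since $U_0^n\to U_0$, we have $\limsup_n\mathcal M^\lambda(U_0^n)\lesssim\mathcal M^\lambda(U_0)$ for each $\lambda$, with a constant independent of $\lambda$. Lemma 12 and weak compactness give
$$
\sup_{t\le T_0}\mathcal M^\lambda(U(t))\le C\,\mathcal M^\lambda(U_0)\qquad(\lambda\ge1). \tag{7.4}
$$

Finally, let $U_0^n\to U_0$ be any sequence of data as in Theorem 3, and let $t_n\to t$. By (7.3) and Lipschitz continuity in time, $U^n(t_n)\to U(t)$ in the $L^2$ sense. By interpolation, the divergences converge in $L^2$ too. By (7.1) and (7.4),
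$$\sup_n\mathcal M^\lambda(U^n(t_n))=o(\lambda).$$
Criterion (7.1) now gives $U^n(t_n)\to U(t)$. ∎
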